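# One-sample estimation under hard constraints on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ramanan proved that the fugacity of the hard-core model can be estimated from one sample at rate $N^{-1/2}$ on graphs of bounded average degree. We find the exact condition: this rate is attainable if and only if the independence number is linear in $N$, and pseudo-likelihood then attains it. We also determine the minimax error for every bound on the average degree or the independence number, including its dependence on the confidence level. It is attained by a new linear-time estimator whose conditional law is exactly binomial on every graph. Finally, we prove a quantitative central limit theorem for pseudo-likelihood, and we remove the degree assumption from the known estimation theorem for $H$-colorings.

## 1. Setting and previous results

Let $G$ be a simple graph with $N$ vertices, average degree $\bar d$, independence number $\alpha$ and clique number $\omega$. The hard-core model with fugacity $\lambda=e^\beta$ gives each independent set $I$ probability $P_\beta(I)=\lambda^{|I|}/Z(\lambda)$. We observe $G$ and one sample $I$.

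Put $K=|I|$, and let $U$ count the vertices outside $I$ with no neighbor in $I$. The maximum pseudo-likelihood (MPL) estimator is
$$\hat\beta=\log(K/U).$$
Along a sequence of graphs $G_N$ with $N$ vertices, an estimator is *$\sqrt N$-consistent at $\beta$* if $\sqrt N$ times its error is bounded in $P_\beta$-probability. Estimators may be randomized. An undefined estimate has infinite error.

The best previous results I know are the following.

* Bhattacharya and Ramanan [BR] proved that $\hat\beta$ is $\sqrt N$-consistent when $\bar d=O(1)$. They also stated an extension to $H$-colorings under a "rainbow condition".
* Galanis, Kalavasis and Kandiros [GKK] showed that the rainbow condition does not suffice. They proved $\sqrt N$-consistency under a stronger "2-rainbow condition" for bounded maximum degree $\Delta$. This covers models with an unconstrained color, and proper $q$-colorings with $q\ge\Delta+2$. They gave non-identifiable examples for $q\le\Delta+1$. Later work treats $k$-SAT [GGZ] and truncated Ising models [CP], again under degree bounds.
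* Deb [D], extending the lattice result of Comets and Janžura [CJ], proved a qualitative studentized central limit theorem for pseudo-likelihood. For the hard-core model, his smoothness assumption requires bounded maximum degree.
* Zhang and Xu [ZX] proved the sharp bound $\operatorname{Var}K\ge\lambda N/(1+(\Delta+1)\lambda)^2$. This bounds the Fisher information but does not supply an estimator.

## 2. New results

**Theorem 1 (exact criterion).** For any sequence $G_N$, the following are equivalent.

1. $\liminf\alpha(G_N)/N>0$.
2. The MPL estimator is $\sqrt N$-consistent at every $\beta$.
3. Some estimator is $\sqrt N$-consistent at every $\beta$ in a set of positive Lebesgue measure.

Since $\alpha\ge N/(1+\bar d)$, this contains the hard-core theorem of [BR]. It also covers all graphs of bounded chromatic number, however dense.

Fix $B>0$. Unless stated otherwise, the positive constants $c,C$, and those implicit in $\asymp$, depend only on $B$, and on $q$ or $\varepsilon$ where these appear. Let $i(G)$ be the number of independent sets, and define
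$$\psi(x)=\frac{x}{\log(eN/x)}\quad(0<x\le N),\qquad \kappa=\psi(\log_2 i(G)).$$
Lemma 7 shows that $\kappa\ge\psi(\alpha)$ and $\kappa\ge cN/(1+\bar d)$.

**Theorem 2 (every graph).** Let $|\beta|\le B$ and $0<t\le1$.

(a) $P_\beta(|\hat\beta-\beta|>t)\le CN/(t^2\kappa^2)$.

(b) A randomized algorithm with input $(G,I)$ and running time $O(N+|E(G)|)$ outputs integers $(M,X)$ such that, exactly and for every $\lambda>0$,
$$X\mid M\ \sim\ \mathrm{Bin}\Big(M,\frac{\lambda}{4+\lambda}\Big).$$
The estimator $\tilde\beta=\log\frac{4X}{M-X}$ satisfies
$$P_\beta(|\tilde\beta-\beta|>t)\le 8\exp(-ct^2\kappa^2/N).$$

Thus exact binomial confidence intervals give valid intervals for $\lambda$ on every finite graph. The MPL estimator does not satisfy the exponential bound in (b); see the end of Section 6.

Let $\mathcal R(G,\delta)$ be the infimum of those $t$ for which some estimator has error at most $t$ with probability at least $1-\delta$, for every $|\beta|\le B$.

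**Theorem 3 (minimax rates).** For $0<\delta\le1/16$, $0\le d\le N-1$ and integers $1\le a\le N$, the maxima over $N$-vertex graphs satisfy
$$\max_{\bar d(G)\le d}\mathcal R(G,\delta)\asymp\min\Big\{1,\ (1+d)\sqrt{\frac{\log(1/\delta)}N}\Big\},$$
$$\max_{\alpha(G)\ge a}\mathcal R(G,\delta)\asymp\min\Big\{1,\ \frac{\log(eN/a)}{a}\sqrt{N\log(1/\delta)}\Big\}.$$

So uniformly consistent estimation over these classes is possible exactly when $d=o(\sqrt N)$, respectively $a/(\sqrt N\log N)\to\infty$.

Let $n_1$ count the vertices with exactly one neighbor in $I$, and put
$$S=K-\lambda U,\qquad V=(1+\lambda)K+\lambda n_1,\qquad \rho=\min\{\omega,1+\bar d\}.$$
Let $\hat V$ be $V$ with $\lambda$ replaced by $K/U$. Set $S/\sqrt V=0$ if $V=0$.

**Theorem 4 (limit law).** If $\alpha\ge\varepsilon N$ and $|\beta|\le B$, the Wasserstein distance between $S/\sqrt V$ and $\mathcal N(0,1)$ is at most $C\rho/\sqrt N$. If moreover $\rho=o(\sqrt N)$, then
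$$K(\hat\beta-\beta)/\sqrt{\hat V}\ \Rightarrow\ \mathcal N(0,1).$$
This conclusion can fail when $\rho\asymp\sqrt N$.

### $H$-colorings

Let $H$ be a graph, with loops allowed, on the colors $\{0,\dots,q-1\}$, where $q\ge2$. Assume $G$ has a homomorphism to $H$. The model gives each homomorphism $\sigma$ probability proportional to $\exp(\sum_v\beta_{\sigma_v})$, where $\beta_0=0$. Let $c_r$ count the vertices of color $r$.

The *list* $L_v$ consists of the colors adjacent in $H$ to $\sigma_w$ for every neighbor $w$ of $v$. Given all other colors, $\sigma_v=r$ has probability $\pi_r^\beta(L_v)$, where
$$\pi^\theta_r(L)=\frac{\mathbf 1\{r\in L\}e^{\theta_r}}{\sum_{s\in L}e^{\theta_s}}.$$
The MPL estimator $\hat\beta$ maximizes $\Lambda(\theta)=\sum_v\log\pi^\theta_{\sigma_v}(L_v)$ subject to $\theta_0=0$.

Put $u_{ab}=|\{v:a,b\in L_v\}|$. Let $\mu(\sigma)$ be the largest $k$ such that the pairs $\{a,b\}$ with $u_{ab}\ge k$ form a connected graph on all $q$ colors.

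**Theorem 5 (no degree assumption).**

(a) For all $G$ and $H$, $\|\beta\|_\infty\le B$, $k>0$ and $0<t\le1$,
$$P_\beta\big(\|\hat\beta-\beta\|_2>t,\ \mu(\sigma)\ge k\big)\le CN/(t^2k^2).$$

(b) Let $a\ne b$ be colors, ordered so that $b$ has a loop if $a$ does. Put $I_{ab}=\{v:\sigma_v=a,\ b\in L_v\}$. A linear-time algorithm outputs $(M,X)$ with the binomial law of Theorem 2(b) for $\lambda=e^{\beta_a-\beta_b}$. For $\beta,k,t$ as in (a), the resulting estimator satisfies
$$P_\beta\big(|\tilde\beta_{ab}-(\beta_a-\beta_b)|>t,\ |I_{ab}|\ge k\big)\le7\exp(-ct^2k^2/N).$$

(c) Suppose color $0$ is unconstrained, that is, adjacent to every color including itself. For any sequence $G_N$ and open $\Theta\subseteq\mathbb R^{q-1}$, the following are equivalent.

1. $\liminf E_\beta c_r/N>0$ for all $r\ne0$ and $\beta\in\Theta$.
2. The MPL estimator is $\sqrt N$-consistent throughout $\Theta$.
3. Some estimator is $\sqrt N$-consistent throughout $\Theta$.

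The 2-rainbow condition of [GKK] says that, with probability tending to one, $u_{0r}\ge\varepsilon N$ for all $r\neq0$. Part (a) replaces this star by any connected graph on the colors, and removes the degree bound.

**Corollary 6.** Consider proper $q$-colorings of graphs with maximum degree at most $q-1$. Let $N'$ count the vertices lying in no $q$-clique. Some estimator is $\sqrt N$-consistent at every $\beta$ if and only if $\liminf N'/N>0$. In that case the MPL estimator is.

So at the boundary $q=\Delta+1$ of [GKK], cliques are the only obstruction.

## 3. The sample size and the score

**Lemma 7.** For $|\beta|\le B$ we have $P_\beta(K\le c\kappa)\le e^{-c\kappa}$. Also $\kappa\ge\psi(\alpha)$ and $\kappa\ge cN/(1+\bar d)$.

*Proof.* Put $\ell=\log_2i(G)$ and $m=\lceil e^B\rceil$. An independent set with its vertices labeled from $\{1,\dots,m\}$ determines, injectively, an $m$-tuple of independent sets. Hence
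$$Z(\lambda)^m\ge Z(m\lambda)\ge Z(1)=2^\ell.$$

For real $0<k\le N$ we have $\sum_{j\le k}\binom Nj\le(eN/k)^k$. Put $L=\log(eN/\ell)\ge1$ and $k=\eta\kappa=\eta\ell/L$, with $0<\eta<1$. The logarithm of the total weight of sets of size at most $k$ is at most
$$k\big(B+L+\log L+\log(1/\eta)\big)\le\eta\big(B+2+\log(1/\eta)\big)\ell.$$
For small $\eta=\eta(B)$ this is at most $\ell\log2/(2m)$. Therefore $P_\beta(K\le\eta\kappa)\le2^{-\ell/(2m)}$. The first claim follows because $\ell\ge\kappa$.

The function $\psi$ is increasing and $\ell\ge\alpha$, so $\kappa\ge\psi(\alpha)$.

Sah, Sawhney, Stoner and Zhao [SSSZ] proved $i(G)\ge\prod_v(d_v+2)^{1/(d_v+1)}$, where $d_v$ is the degree of $v$. The factors decrease with $d_v$, and at least half the vertices have $d_v\le2\bar d$. With $s=2\bar d+1$ we get $\ell\ge N\log_2(s+1)/(2s)\ge N/(2s)$. Thus
$$\kappa\ge\frac{N\log_2(s+1)}{2s\log(2es)}\ge\frac{cN}s.\qquad\square$$

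Write $I-x$ for $I\setminus\{x\}$. Counting pairs of independent sets that differ in one vertex gives $E\sum_{x\in I}f(I-x)=\lambda E[Uf(I)]$ for every function $f$. This is the discrete Georgii–Nguyen–Zessin identity. Equivalently,
$$E[Sf(I)]=E\sum_{x\in I}\big(f(I)-f(I-x)\big).\tag{1}$$

Call $w$ a *private neighbor* of $x\in I$ if $x$ is its only neighbor in $I$. Let $p_x$ be the number of these. Deleting $x$ increases $U$ by $1+p_x$, so
$$j_x:=S(I)-S(I-x)=1+\lambda(1+p_x),\qquad \sum_{x\in I}j_x=V.$$
Since $K+n_1\le N$, taking $f=S$ in (1) gives, on every graph,
$$ES^2=EV\le(1+\lambda)N.\tag{2}$$

**Proof of Theorem 2(a).** When $K>0$ we have $\hat\beta-\beta=-\log(1-S/K)$. If $K>c\kappa$ and $|S|\le ct\kappa/2$, the error is therefore at most $t$. By Lemma 7 and (2), these conditions fail with probability at most $e^{-c\kappa}+CN/(t^2\kappa^2)$. The first term is at most $C/\kappa^2$. $\square$

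## 4. An exact binomial experiment inside every sample

Besag's coding method [B] fixes an independent set $J$ and conditions on the sample outside it. The unblocked vertices of $J$ are then independent Bernoulli trials. On a general graph a good $J$ may be hard to find, and choosing it from the sample would bias the trials. We reveal a random part of the sample and choose $J$ from that part alone. The thinning step is borrowed from the field dynamics of Chen, Feng, Yin and Zhang [CFYZ], and the marking step from Luby [L].

**Algorithm.**

1. Put each vertex of $I$ into $T$ independently with probability $1/4$, and set $R=I\setminus T$. Obtain $G'$ by deleting $R$ and all its neighbors from $G$.
2. If $R=\emptyset$, set $J=\emptyset$. Otherwise put $D=16N/|R|$, and mark each vertex of $G'$ having $G'$-degree at most $D$ independently with probability $1/(8D)$. Let $J$ be the set of marked vertices with no marked neighbor.
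3. Let $M$ count the vertices of $J$ with no neighbor in $I$, and let $X=|J\cap I|$.

This takes linear time, counting a biased coin toss as one operation.

**Lemma 8.** Given $M$, the law of $X$ is $\mathrm{Bin}(M,\lambda/(4+\lambda))$.

*Proof.* The pair $(R,T)$ has probability proportional to $(3\lambda/4)^{|R|}(\lambda/4)^{|T|}$ on disjoint pairs with independent union. So, given $R$, the set $T$ is a hard-core sample on $G'$ with fugacity $\lambda/4$. The set $J$ depends only on $R$ and fresh randomness, so the same holds given $(R,J)$.

Condition also on $T\setminus J$. The set $J$ is independent and has no neighbor in $R$. Hence the vertices counted by $M$ are those of $J$ with no neighbor in $T\setminus J$, and they are now determined. The set $T\cap J=I\cap J$ is an arbitrary subset of them, with weight $\lambda/4$ per vertex. $\square$

It remains to show that there are many trials. The key point is that most vertices of $T$ have degree $O(N/K)$ in $G'$, whatever their degrees in $G$. In the next two lemmas $I\ne\emptyset$ is fixed, and probabilities refer only to the algorithm.

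**Lemma 9.** With probability at least $1-2^{-K/32}$, there is $F\subseteq T$ with
$$|F|\le K/32,\qquad\sum_{v\in T\setminus F}\deg_{G'}(v)\le N/2.$$

*Proof.* We pass to a "spread" distribution, as in work on the sunflower lemma [ALWZ]. Let $\mathcal E$ be the event that no such set exists, and assume $P(\mathcal E)>0$. Choose a deterministic $F\subseteq I$ maximizing $2^{|F|}P(\mathcal E,\ F\subseteq T)$. Comparison with the empty set gives
$$P(\mathcal E)\le2^{|F|}4^{-|F|}=2^{-|F|}.$$

Let $Q=P(\,\cdot\mid\mathcal E,\ F\subseteq T)$. By maximality, $Q(A\subseteq T)\le2^{-|A|}$ for all $A\subseteq I\setminus F$.

For each vertex $w$, let $A_w$ be its set of neighbors in $I\setminus F$. If $w$ belongs to $G'$, then $A_w\subseteq T$. Therefore
$$E_Q\sum_{v\in T\setminus F}\deg_{G'}(v)\le\sum_w|A_w|\,Q(A_w\subseteq T)\le\sum_w|A_w|2^{-|A_w|}\le\frac N2.$$
So some outcome in $\mathcal E$ has $F\subseteq T$ and satisfies the degree bound. By the definition of $\mathcal E$, this forces $|F|>K/32$. $\square$

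**Lemma 10.** With $\gamma=K^2/N$, we have $P(X\le2^{-14}\gamma)\le5\exp(-2^{-16}\gamma)$.

*Proof.* By Hoeffding's inequality, $K/8\le|T|\le3K/8$ except with probability at most $2e^{-K/32}$. Fix such a $T$ that also satisfies Lemma 9. Then $16N/K\le D\le32N/K$.

At most $N/(2D)\le K/32$ vertices of $T\setminus F$ have $G'$-degree above $D$. The others form an independent set $Y$ of size $y\ge K/16$. Put $z=y/D\ge2^{-9}\gamma$.

First reveal the marks outside $Y$. For a vertex $w\notin Y$ eligible for marking, let $y_w$ be its number of neighbors in $Y$. Then $y_w\le D$ and $\sum_wy_w\le yD$. Thus
$$\Sigma=\sum_w\frac{y_w}D\,\mathbf 1\{w\text{ is marked}\}$$
is a sum of independent $[0,1]$-valued variables with mean at most $z/8$. Hence
$$P(\Sigma\ge z/2)\le e^{-z/2}Ee^\Sigma\le e^{-z/2+(e-1)z/8}\le e^{-z/4}.$$

If $\Sigma<z/2$, at least $y/2$ vertices of $Y$ have no marked neighbor. Each of them that is marked lies in $J\cap I$. The number marked is binomial with mean at least $z/16$. By Chernoff's bound it exceeds $z/32\ge2^{-14}\gamma$, except with probability at most $e^{-z/128}$. Add the failure probabilities and use $\gamma\le K$. $\square$

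**Proof of Theorem 2(b).** If $M>0$ and $|\tilde\beta-\beta|>t$, then $|X/M-\lambda/(4+\lambda)|\ge ct$. Given $M$, this has probability at most $2e^{-2c^2t^2M}$, by Lemma 8 and Hoeffding's inequality.

Let $k>0$ and $m_0=2^{-14}k^2/N$. Then
$$\begin{aligned}P(|\tilde\beta-\beta|>t,\ K\ge k)&\le P(M\le m_0,\ K\ge k)+P(|\tilde\beta-\beta|>t,\ M>m_0)\\&\le7\exp(-ct^2k^2/N),\end{aligned}\tag{3}$$
where the first term is bounded using $M\ge X$ and Lemma 10. Take $k=c\kappa$, apply Lemma 7, and use $\kappa\le N$. $\square$

## 5. Lower bounds

We use the Bretagnolle–Huber inequality [T, Lemma 2.6]: for any event $A$,
$$P(A)+Q(A^c)\ge\tfrac12e^{-\mathrm{KL}(P\|Q)}.\tag{4}$$
In a one-parameter exponential family with log-partition function $\Phi$,
$$\mathrm{KL}(P_t\|P_{t+h})=\Phi(t+h)-\Phi(t)-h\Phi'(t).$$
Independent randomization does not change this divergence.

**Lemma 11.** Let $(P^N_t)_{t\in\mathbb R}$ be exponential families on finite sets, with natural parameter $t$ and sufficient statistics $Y_N\ge0$. Suppose $\liminf E^N_bY_N/N=0$. For any estimator, the set of $t<b$ at which it is $\sqrt N$-consistent has Lebesgue measure zero.

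*Proof.* Suppose not. By countable additivity, there are $C_0>0$, $N_0$ and a Borel set $A\subseteq[b_0,b_1]$ of positive measure, with $b_1<b$, such that the following holds. For all $t\in A$ and $N\ge N_0$, the error exceeds $C_0/\sqrt N$ with $P^N_t$-probability at most $1/8$.

Put $h=3C_0/\sqrt N$. If $t$ and $t+h$ both lie in $A$, the estimator tests between them with total error at most $1/4$. By (4) and convexity,
$$\log2\le\mathrm{KL}(P^N_t\|P^N_{t+h})\le h\big(\Phi_N'(t+h)-\Phi_N'(t)\big).$$
The function $\Phi_N'(t)=E_t^NY_N$ is nonnegative and nondecreasing. Integrating over $[b_0,b_1]$ gives, for large $N$,
$$|A\cap(A-h)|\log2\le h\int_{b_1}^{b_1+h}\Phi_N'(t)\,dt\le\frac{9C_0^2\,E_b^NY_N}N.$$
The left side tends to $|A|\log2>0$, by continuity of translation in $L^1$. The right side tends to zero along a subsequence, a contradiction. $\square$

**Proof of Theorem 1.** Under condition 1, Lemma 7 gives $\liminf\kappa/N>0$, so Theorem 2(a) gives condition 2. Clearly 2 implies 3. If condition 1 fails, then $K\le\alpha$ shows that Lemma 11 applies for every $b$, so 3 fails. $\square$

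**Proof of Theorem 3.** For the upper bounds, use Theorem 2(b) with $t=C\sqrt{N\log(1/\delta)}/\kappa$ if this is at most $1$. Otherwise use the estimator $0$. Then apply the bounds on $\kappa$ in Lemma 7.

For the lower bounds, let $Q_{n,m}$, where $1\le m\le n$, be the disjoint union of $m$ cliques on $n$ vertices in total, with sizes $s_i$ as equal as possible. Each $s_i\ge n/(2m)$. So for $\beta\ge0$,
$$\Phi''(\beta)=\operatorname{Var}_\beta K=\sum_i\frac{\lambda s_i}{(1+\lambda s_i)^2}\le\frac{2m^2}n.$$
Take $t=\min\{B,\sqrt{n\log(1/\delta)}/(3m)\}$. Since $\delta\le1/16$,
$$\mathrm{KL}(P_0\|P_t)\le\frac{t^2m^2}n\le\frac19\log\frac1\delta<\log\frac1{8\delta}.$$
By (4), every test between $0$ and $t$ has total error above $4\delta$. Hence
$$\mathcal R(Q_{n,m},\delta)\ge\mathcal R(Q_{n,m},2\delta)\ge c\min\Big\{1,\frac{\sqrt{n\log(1/\delta)}}m\Big\}.\tag{5}$$

*Average degree.* Take $n=N$ and $m=\lceil N/(\lfloor d\rfloor+1)\rceil\le4N/(1+d)$. This graph has maximum degree at most $d$, and (5) gives the claim.

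*Independence number.* Put $L=\log(eN/a)$ and $A=2(B+1)$. Choose $\eta=\eta(B)\le1/2$ so small that $a<\eta N$ implies
$$L\ge A,\qquad e^{-B}N/(4a)\ge e^{L/2}.$$
If $a\ge\eta N$, then $L\le C$, and $Q_{N,a}$ gives the claim.

Otherwise put $m=\lceil Aa/L\rceil\le a$ and $Q=Q_{N-a,m}$. Form $G$ by adding $a$ mutually nonadjacent vertices, each joined to all of $Q$. Then $\alpha(G)\ge a$. Every clique of $Q$ has size at least $N/(4a)$, so for $|\beta|\le B$,
$$Z_Q\ge e^{mL/2}\ge e^{(B+1)a}\ge(1+\lambda)^a.$$
It follows that $Z_G=Z_Q+(1+\lambda)^a-1\le2Z_Q$. An estimator that fails with probability at most $\delta$ on $G$ therefore fails with probability at most $2\delta$ on a sample from $Q$. So $\mathcal R(G,\delta)\ge\mathcal R(Q,2\delta)$. Now apply (5), with $N-a\ge N/2$ and $m\le(A+1)\max\{1,\psi(a)\}$. $\square$

## 6. Proof of Theorem 4

We first show that
$$\tau:=E\sum_{x\in I}j_x^2\le C\rho N.\tag{6}$$
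Among the private neighbors of $x$, let $e_x$ and $r_x$ count the adjacent and nonadjacent unordered pairs. Then $p_x^2=p_x+2e_x+2r_x$.

For a nonadjacent pair $\{w,w'\}$, the set $I'=(I-x)\cup\{w,w'\}$ is independent and has $\lambda$ times the weight of $I$. The pair $(I',x)$ determines $I$ and $\{w,w'\}$, because $w,w'$ are the only neighbors of $x$ in $I'$. Hence $E\sum_xr_x\le N/\lambda$.

The sets of private neighbors are disjoint, so $\sum_xp_x\le N$ and $2\sum_xe_x\le\bar dN$. This gives $E\sum_x p_x^2\le C(1+\bar d)N$. Alternatively, Turán's theorem gives $2e_x\le(1-1/\omega)p_x^2$. So $p_x^2\le\omega(p_x+2r_x)$ and $E\sum_xp_x^2\le C\omega N$. This proves (6).

Write $V^x=V(I-x)$. Deleting $x$ changes whether a vertex is counted by $n_1$ only if that vertex is adjacent to $x$ and has at most two neighbors in $I$. Therefore, deterministically,
$$\sum_{x\in I}|V-V^x|\le CN.\tag{7}$$

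We now apply Stein's method, which was used for conditionally centered sums in [CJ]. By Lemma 7 and $V\ge K$, there is $\eta=\eta(B,\varepsilon)>0$ with $P(V<\eta N)\le e^{-cN}$. Put $\bar V=\max\{V,\eta N\}$ and $W=S/\sqrt{\bar V}$.

For a 1-Lipschitz $h$, the equation $g'(w)-wg(w)=h(w)-Eh(\mathcal N(0,1))$ has a solution with $|g|,|g'|,|g''|\le2$ [CGS, Lemma 2.4]. Let $\phi(s,v)=v^{-1/2}g(sv^{-1/2})$. For $v\ge\eta N$,
$$|\partial_s^2\phi|\le CN^{-3/2},\qquad|\partial_v\phi|\le C\big(N^{-3/2}+|s|N^{-2}\big).$$
With $\bar V^x=\max\{V^x,\eta N\}$, identity (1) gives
$$E[Wg(W)]=E\sum_{x\in I}\big(\phi(S,\bar V)-\phi(S-j_x,\bar V^x)\big).$$
Change the first argument and then the second. Each summand equals $j_xg'(W)/\bar V$, up to an error of at most
$$Cj_x^2N^{-3/2}+C|V-V^x|\big(N^{-3/2}+(|S|+j_x)N^{-2}\big).$$
The main terms sum to $g'(W)V/\bar V$. Using (2), (6), (7) and $E\max_xj_x\le\sqrt\tau$, we obtain
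$$|E[g'(W)-Wg(W)]|\le C\Big(e^{-cN}+\frac\tau{N^{3/2}}+\frac1{\sqrt N}+\frac{E|S|+\sqrt\tau}N\Big)\le\frac{C\rho}{\sqrt N}.$$
Both $W$ and $S/\sqrt V$ are at most $CN$ in absolute value, and they agree except with probability $e^{-cN}$. This proves the Wasserstein bound.

By (2) and Lemma 7, $S/K\to0$ in probability. So $K(\hat\beta-\beta)=S(1+o_P(1))$ and $\hat V/V\to1$ in probability. The limit law follows.

**Sharpness.** Take $ms$ isolated vertices together with $m$ disjoint cliques of size $s$, so that $\alpha\ge N/2$. The number $Y$ of unoccupied cliques is $\mathrm{Bin}(m,1/(1+\lambda s))$, and
$$S=S_0+m-(1+\lambda s)Y.$$
Here $S_0$ is independent of $Y$ and is a sum of $ms$ i.i.d. centered variables of variance $\lambda$.

For $m=s\to\infty$ we have $\rho\asymp\sqrt N$, $V/m^2\to2\lambda$ in probability, and
$$S/m\ \Rightarrow\ \mathcal N(0,\lambda)+1-\lambda\,\mathrm{Poisson}(1/\lambda),$$
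with independent summands. This limit is not Gaussian. $\square$

The same family shows why Theorem 2(b) needs a new estimator. For $m=1$, the clique is unoccupied with probability of order $1/N$. Conditionally on that event, $K/U\to\lambda/(2+\lambda)$. So $P(|\hat\beta-\beta|>1/2)\ge c/N$ for large $N$, while the corresponding probability for $\tilde\beta$ is exponentially small.

## 7. Proofs for $H$-colorings

**Proof of Theorem 5(a).** As in [C, BR, GKK], we bound the gradient and Hessian of $\Lambda$. The new point is that the gradient bound does not involve degrees.

Fix $r\ne0$ and put $\xi_v=\mathbf 1\{\sigma_v=r\}-\pi_r^\beta(L_v)$, so that $\partial_r\Lambda(\beta)=\sum_v\xi_v$. For $w\ne v$, let $L_v^w$ be the list of $v$ computed while ignoring $w$. Define $\xi_v^w$ by using $L_v^w$ in place of $L_v$.

The variable $\xi_v^w$ does not depend on $\sigma_w$, and $\xi_w$ has mean zero given the colors outside $w$. Thus
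$$|E\xi_v\xi_w|=|E(\xi_v-\xi_v^w)\xi_w|\le P(L_v^w\ne L_v).$$
If $L_v^w\ne L_v$, then $w$ is the only vertex forbidding some color at $v$. Each color other than $\sigma_v$ accounts for at most one such $w$. So there are at most $q-1$ of them, and
$$E(\partial_r\Lambda(\beta))^2\le qN.\tag{8}$$

For $x\in\mathbb R^{q-1}$, with $x_0=0$,
$$-x^{\mathsf T}\nabla^2\Lambda(\theta)x=\sum_v\sum_{a<b}\pi^\theta_a(L_v)\pi^\theta_b(L_v)(x_a-x_b)^2.$$
Suppose $\mu(\sigma)\ge k$. Every color is then joined to $0$ by a path of pairs with $u_{ab}\ge k$. So $\Lambda$ is strictly concave. For $\|\theta-\beta\|_2\le1$, the last display is at least
$$c\sum_{a<b}u_{ab}(x_a-x_b)^2\ge c'k\|x\|_2^2.$$
If also $\|\nabla\Lambda(\beta)\|_2<c'kt/2$, Taylor's formula gives $\Lambda(\beta+x)<\Lambda(\beta)$ whenever $\|x\|_2=t$. The maximizer then exists, is unique, and lies within distance $t$ of $\beta$. Markov's inequality and (8) finish the proof. $\square$

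**Proof of Theorem 5(b).** Condition on the set $W=\{v:\sigma_v\in\{a,b\}\}$ and on all colors outside $W$. We claim that $I_{ab}$ is then a hard-core sample with fugacity $e^{\beta_a-\beta_b}$ on a graph with at most $N$ vertices, determined by the conditioning and computable in linear time.

For $v\in W$, let $L_v^\circ\subseteq\{a,b\}$ be the colors compatible with its neighbors outside $W$. By the ordering of $a$ and $b$, the following cases are exhaustive.

* *The pairs $ab$ and $bb$ are edges of $H$, and $aa$ is not.* Let $W_a=\{v\in W:L_v^\circ=\{a\}\}$. Let $W'$ consist of the vertices of $W$ with $L_v^\circ=\{a,b\}$ and no neighbor in $W_a$. Vertices of $W_a$ must have color $a$, and the other vertices of $W\setminus W'$ must have color $b$. The only remaining constraint is that the $a$-colored subset of $W'$ be independent. This subset is $I_{ab}$, so use $G[W']$.
* *All of $aa,ab,bb$ are edges.* The vertices of $W$ with $L_v^\circ=\{a,b\}$ choose their colors independently. Use the edgeless graph on them.
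* *Neither $a$ nor $b$ is adjacent to both $a$ and $b$.* A vertex $v\in W$ has $a,b\in L_v$ exactly when $L_v^\circ=\{a,b\}$ and $v$ has no neighbor in $W$. These vertices choose their colors independently. Use the edgeless graph on them.

This proves the claim. Run the algorithm of Section 4, and apply Lemma 8 and (3) conditionally, with $2B$ in place of $B$. $\square$

**Proof of Theorem 5(c).** Assume condition 1, and fix $\beta\in\Theta$ and $r\ne0$. We use an exponential moment bound from [BR]. Let $\mathbf e_r$ be the $r$th coordinate vector. Choose $h,\varepsilon>0$ so that $\beta-h\mathbf e_r\in\Theta$ and $E_{\beta-h\mathbf e_r}c_r\ge2\varepsilon N$ for large $N$. Convexity of the log-partition function $\Phi$ gives
$$P_\beta(c_r\le\varepsilon N)\le\exp\big(h\varepsilon N+\Phi(\beta-h\mathbf e_r)-\Phi(\beta)\big)\le e^{-h\varepsilon N}.$$
Color $0$ belongs to every list, so $u_{0r}\ge c_r$ and $\mu(\sigma)\ge\min_{r\ne0}c_r$. Part (a) now gives condition 2, which implies 3.

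If condition 1 fails at some $\beta$ and $r$, apply Lemma 11 to the family $P_{\beta+t\mathbf e_r}$, with statistic $c_r$ and $b=0$. Since $\Theta$ is open, condition 3 fails. $\square$

**Proof of Corollary 6.** Each $q$-clique is a connected component and uses each color exactly once. As $\beta_1$ varies, the model is therefore an exponential family with statistic $c_1-(N-N')/q\in[0,N']$. Lemma 11 gives necessity.

For sufficiency, fix $\beta$. Greedily choose at least $cN'$ vertices lying in no $q$-clique, at mutual distance at least $6$. Condition on the colors outside their balls of radius $2$. The colorings of these balls are then independent.

Fix a chosen vertex $v$ and colors $a\ne b$. The neighborhood of $v$ has at most $q-1$ vertices and is not a $(q-1)$-clique. So it has a proper coloring with the $q-2$ colors other than $a$ and $b$. Give $v$ color $a$, and color the vertices at distance $2$ greedily, which the degree bound permits.

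The ball has bounded size, so this coloring has conditional probability at least $c$, and it has $a,b\in L_v$. By Chernoff's bound, all $u_{ab}\ge cN'$ with probability tending to one. Theorem 5(a) applies. $\square$

**Scope.** The constants are not optimized. Theorem 3 gives worst-case rates over its two graph classes, not the optimal rate for each individual graph. For general $H$, Theorem 5(a) gives only a sufficient condition.
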